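\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\ad}{a_{\mD}}
\newcommand{\Hd}{H_{\mD}}
\newcommand{\Rd}{\mathcal{R}_{\mD}}
\newcommand{\Qd}{\mathcal{Q}_{\mD}}
\newcommand{\Pd}{\mathcal{P}_{\mD}}
\newcommand{\Fd}{\mathcal{F}_{\mD}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pd}{\partial}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\nrm}[2]{\|#1\|_{C^{#2}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Gauge Freedom and the Removal of Cosmological Backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, without perturbation theory, how the terms in the averaged Einstein equations with arbitrary lapse and shift respond to small changes of slicing. The kinematical backreaction can be shifted by any function of time while the averaged scale factor is held exactly fixed. The change of slicing can be made arbitrarily small in the H\"older norm $C^{1,\theta}$ if and only if $\theta\le1/2$, and above this exponent we bound the gauge dependence of every backreaction term. We then construct gauges in which the curvature, kinematical and dynamical backreactions all vanish identically. Given a positive energy density, these exist whenever the average expansion is at least as fast as in a flat Friedmann model, and for all small perturbations of such a model.
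\end{abstract}

\maketitle

\section{Introduction}

The volume of an inhomogeneous region of the universe need not evolve as it would in a Friedmann-Lema\^itre-Robertson-Walker (FLRW) model. Buchert's averaged equations \cite{Buchert} express the difference through a few correction terms, known collectively as backreaction. Brown, Behrend and Malik \cite{BBM} extended these equations to an arbitrary lapse, shift and collection of fluids; related formalisms are given in \cite{Larena,GMV,BMR20}. One aim of \cite{BBM} was to learn whether some gauge simplifies or eliminates the corrections. From the form of the second-order integrands, its authors concluded that none eliminates them all.

Later work has shown that the slicing matters. Adamek et al.\ \cite{Adamek} found numerically that backreaction is small on Poisson slices and can be large on geodesic slices of the same universe. Examples of artificial backreaction appear in \cite{Verweg}, and earlier in \cite{IW}. Buchert, Mourier and Roy \cite{BMR18} argued that averages of fluid variables are insensitive to a slight tilt of the slices, and warned that terms containing derivatives of the normal may not be. The closest rigorous results are those of Mourier and Heinesen \cite{MH}, who bounded the change in volumes and in averages of given scalars under a small tilt. The corrections of \cite{BBM} contain second derivatives of the time function and are not covered by those bounds. To our knowledge it has not been established which values they can take in a given spacetime, what controls their gauge dependence, or whether they can be removed exactly.

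We address these three questions. Theorem~\ref{T1} shows that arbitrarily small changes of slicing realise all the freedom that the averaged equations leave open. Theorem~\ref{T2} identifies the regularity at which this freedom disappears. Theorem~\ref{T3} removes the backreaction exactly.

The methods have precedents in geometry and analysis. Corrugation goes back to Nash \cite{Nash}, and lacunary sums were used to test the continuity of Jacobian and Hessian determinants in \cite{BN,BJ}. Obtaining H\"older thresholds by mollification follows \cite{CET,CDS}. The cancellation of third derivatives on which our bound rests is familiar from Reilly's variational formulae \cite{Reilly} and from Galileon theories \cite{DGSZ}. We prove everything that we need from these ideas.

In \S\ref{Average} we reduce the averaged equations to a few integrals and find how these transform. We give three basic constructions in \S\ref{Basic}, apply them to the choice of gauge in \S\ref{Gauges}, and close with a discussion.

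\section{Averaging under a Change of Slicing}
\label{Average}

Consider a smooth spacetime with line element
\be
 ds^2=(\beta^2-\alpha^2)dt^2+2\beta_i\,dt\,dx^i+h_{ij}dx^idx^j,\qquad \beta^2=\beta^i\beta_i,
\ee
defined for $t$ in a neighbourhood of a compact interval $I=[t_0,t_1]$. The slices have unit normal $n^\mu$, Ricci scalar $\mathcal R$ and extrinsic curvature $K_{ij}=-\frac12\mathcal L_nh_{ij}$, and we write $\KK=K^2-K^i_jK^j_i$. The compact domain $\mD$ is fixed in the coordinates $x^i$. It may have a smooth boundary or be an entire closed slice. With
\be
 V=\int_\mD\sqrt h\,d^3x,\qquad \av A=\frac1V\int_\mD A\sqrt h\,d^3x,\qquad \Hd=\frac{\dot a_\mD}{\ad}=\frac{\dot V}{3V},
\ee
the averaged equations of \cite{BBM} are
\begin{align}
 \Hd^2&=\frac{8\pi G}3\av{\alpha^2\varrho}+\frac\Lambda3\av{\alpha^2}-\frac16\left(\Rd+\Qd^T\right),\label{Fried}\\
 \frac{\ddot a_\mD}{\ad}&=-\frac{4\pi G}3\av{\alpha^2(\varrho+S)}+\frac\Lambda3\av{\alpha^2}+\frac13\left(\Qd^T+\Pd^T\right).\label{Ray}
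\end{align}
Here $\varrho$ and $S$ are the total energy density and stress trace on the slice. The corrections are
\be
 \Rd=\av{\alpha^2\mathcal R},\qquad \Qd^T=\Qd+\beta^Q_\mD=\av{\alpha^2\KK}-6\Hd^2,\qquad \Pd^T=\Pd+\beta^P_\mD,
\ee
where $\Pd=\av{\alpha D^iD_i\alpha-\dot\alpha K}$, and $\beta^Q_\mD$ and $\beta^P_\mD$ vanish with the shift. One may instead use the summed rest-frame densities and pressures of the fluids, $\rho$ and $p$, in place of $\varrho$ and $S/3$. The two brackets of corrections then become
\be
\label{Total}
 \Rd+\Qd^T-6\Fd,\qquad \Qd^T+\Pd^T-3\Fd,\qquad\text{with}\quad \Fd=\frac{8\pi G}3\av{\alpha^2(\varrho-\rho)}.
\ee

For a smooth symmetric spacetime tensor $X$, define
\be
 E_X=\int_\mD\alpha^2X_{\mu\nu}n^\mu n^\nu\sqrt h\,d^3x,\qquad W=\int_\mD\alpha^2\KK\sqrt h\,d^3x.
\ee
All the matter terms above, including $\av{\alpha^2}$ and $\Fd$, have the form $E_X/V$. The Einstein and Ricci tensors have normal components $8\pi G\varrho+\Lambda$ and $4\pi G(\varrho+S)-\Lambda$. Equations (\ref{Fried}, \ref{Ray}) therefore give
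\be
\label{Dict}
 V\Rd=2E_{\rm Ein}-W,\qquad V\Qd^T=W-\frac{2\dot V^2}{3V},\qquad V\Pd^T=\ddot V+E_{\rm Ric}-W.
\ee
These quantities depend on the labelled slices and on the world tube of $\mD$, but not on the threading inside the tube.

Moving the tube would change the region being averaged, so we keep it fixed. We consider new slices $\tau={\rm const}$ given by
\be
 t=\tau+f(\tau,x),\qquad \tau\in I,
\ee
where $f$ is smooth and vanishes near $\pd\mD$. A dot now denotes $\pd_\tau$, and $p_i=\pd_if$. We call $f$ \emph{admissible} if the new slices lie in the spacetime, $1+\dot f>0$, and $1+\beta^ip_i>\alpha|p|_h$. They then form a spacelike foliation, with tangents $e_i=\pd_i+p_i\pd_t$ and conormal $\nu=dt-p_idx^i=(1+\dot f)d\tau$. Since $g^{\mu\sigma}\nu_\mu\nu_\sigma=-w^2/\alpha^2$, where
\be
 w^2=(1+\beta^ip_i)^2-\alpha^2h^{ij}p_ip_j,
\ee
the transformed quantities are
\begin{gather}
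 \tilde\alpha=\frac{\alpha(1+\dot f)}w,\qquad \sqrt{\tilde h}=w\sqrt h,\qquad \tilde h_{ij}=h_{ij}+2\beta_{(i}p_{j)}+(\beta^2-\alpha^2)p_ip_j,\label{Trans}\\
 \tilde K_{ij}=-\frac\alpha w\left(\pd_i\pd_jf+\nu_\mu\Gamma^\mu_{\sigma\lambda}e_i^\sigma e_j^\lambda\right).\label{TransK}
\end{gather}
The original fields are evaluated here at $(\tau+f,x)$.

In three dimensions $\KK=2h_{mn}(\cof K)^{mn}/h$, where $\cof$ denotes the cofactor matrix. The new integrand of $W$ is thus
\be
\label{Lag}
 (1+\dot f)^2\left[A_{mn}(\cof\nabla^2f)^{mn}+B^{ij}\pd_i\pd_jf+B_0\right],\qquad A_{mn}=\frac{2\alpha^4\,\tilde h_{mn}}{w^5\sqrt h}.
\ee
The symbol $\nabla$ stands for spatial coordinate derivatives, and $A$, $B$ and $B_0$ are smooth functions of $(\tau+f,x,p)$. The integrand of $V$ is a function of these same variables, and that of $E_X$ is such a function times $(1+\dot f)^2$.

We write $\Delta V$, $\Delta E_X$ and $\Delta W$ for the changes caused by $f$. They are additive over functions with disjoint supports. Norms of $f$ are taken in all four variables, in a fixed finite atlas. Smallness in $C^1$ means that the displacement of the slices, their tilt and the change of lapse are all small. It makes $\Delta V$ and $\Delta E_X$ of order $\nrm f1$. The difficulty lies in $W$, whose leading part $\cof\nabla^2f$ is pointwise large for a wrinkled slice but is a divergence.

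\section{Backreaction in Corrugated Slicings}

\subsection{Basic Results}
\label{Basic}

We use one fact about oscillating integrals. Let $F(\tau,x,y,\delta)$ be smooth, $2\pi$-periodic in $y$ and compactly supported in $x$, and let an overbar denote the mean over $y$. Then
\be
\label{Osc}
 \int F(\tau,x,\lambda x,\delta)\,d^3x=\int\overline F(\tau,x,\delta)\,d^3x+O(\lambda^{-M})\qquad\text{for every }M.
\ee
This holds uniformly for small $\delta$ and with any number of $\tau$-derivatives, as one sees by expanding in a Fourier series in $y$ and integrating by parts in $x$. Balls and open sets below lie in the interior of $\mD$.

The first construction changes $W$ and, in the limit, nothing else.

\begin{lemma}
\label{L1}
Let $U$ be a coordinate ball, $\Xi(\tau)$ a smooth function and $\epsilon>0$. There are functions $f_\lambda$, supported in $I\times U$ and admissible for large $\lambda$, such that $\nrm{f_\lambda}{1,1/2}<\epsilon$ and
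\[
 \Delta W\to\Xi,\qquad \Delta V\to0,\qquad \Delta E_X\to0\quad\text{for every }X,
\]
in $C^\infty(I)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Take a non-zero cutoff $\zeta(x)$ supported in $U$, and set $f_\lambda=\lambda^{-3/2}\zeta(x)\varphi(\tau,\lambda x)$ with
\be
\label{Profile}
 \varphi(\tau,y)=N^{-1/4}\sum_{j=1}^N2^{-3j/2}\left[\cos2^jy^1+\cos2^jy^2+\cos2^jy^3+b(\tau)\cos2^j(y^1+y^2+y^3)\right].
\ee
The function $b$ will be fixed independently of $N$ and $\lambda$.

\emph{Size.} Put $\lambda_j=2^j\lambda$. Over a distance $r$, a first derivative of $f_\lambda$ varies by at most
\[
 CN^{-1/4}\sum_j\min\left(\lambda_j^{-1/2},\,r\lambda_j^{1/2}\right)\le C'N^{-1/4}r^{1/2}.
\]
Also $\nrm{f_\lambda}1\le CN^{-1/4}\lambda^{-1/2}$. A large $N$ therefore gives the required bound for all $\lambda\ge1$.

\emph{Expansion.} Put $\delta=\lambda^{-1/2}$, and let subscripts on $\varphi$ denote $y$-derivatives. Then $f$ and $\dot f$ are $O(\delta^3)$, while
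\[
 p_i=\delta\zeta\varphi_i+O(\delta^3),\qquad \delta\,\pd_i\pd_jf=\zeta\varphi_{ij}+2\delta^2\varphi_{(i}\pd_{j)}\zeta+O(\delta^4).
\]
The limits of $\Delta V$ and $\Delta E_X$ follow from (\ref{Osc}).

The change in (\ref{Lag}) is $\delta^{-2}$ times a smooth function of $(\tau,x,y,\delta)$, which we expand through order $\delta^2$. The terms linear in $\cof\nabla_y^2\varphi$ or $\nabla_y^2\varphi$ with $y$-independent coefficients are divergences and have zero mean. As $\varphi$ is even in $y$, so do all terms with exactly one factor $\varphi_i$. Only one term survives:
\be
\label{Lim}
 \Delta W\to\frac12\int\zeta^4\left.\frac{\pd^2A_{mn}}{\pd p_k\pd p_l}\right|_{p=0}\overline{\varphi_k\varphi_l(\cof\nabla_y^2\varphi)^{mn}}\;d^3x.
\ee

\emph{The mean.} For a constant vector $\xi$, put $\varphi_\xi=\xi^k\varphi_k$ and $T(\xi)=\overline{\varphi_\xi^2\cof\nabla_y^2\varphi}$. For any $\xi'$,
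\[
 \varphi_\xi^2\,(\cof\nabla_y^2\varphi)(\xi\times\xi')=\varphi_\xi^2\,\nabla_y\varphi_\xi\times\nabla_y\varphi_{\xi'}=\tfrac13\nabla_y\times\left(\varphi_\xi^3\nabla_y\varphi_{\xi'}\right).
\]
The symmetric matrix $T(\xi)$ thus annihilates $\xi^\perp$, and $T(\xi)=\kappa\,\xi\otimes\xi$. Its entries are quadratic polynomials in $\xi$, which forces $\kappa$ to be independent of $\xi$. The mean in (\ref{Lim}) is therefore $\kappa\,\delta^{(m}_k\delta^{n)}_l$.

Contracting the indices and integrating by parts gives $6\kappa=-3\,\overline{\varphi\det\nabla_y^2\varphi}$. For $\varphi=\sum c_{\mathbf k}e^{i\mathbf k\cdot y}$ this reads
\be
 \kappa=\frac1{12}\sum_{\mathbf k_1+\mathbf k_2+\mathbf k_3+\mathbf k_4=0}c_{\mathbf k_1}c_{\mathbf k_2}c_{\mathbf k_3}c_{\mathbf k_4}\det(\mathbf k_2,\mathbf k_3,\mathbf k_4)^2.
\ee
In a non-zero term any three of the wave vectors are independent, so each of the four directions in (\ref{Profile}) occurs once. The wave vectors are then $\pm2^j\{(1,0,0),(0,1,0),(0,0,1),(-1,-1,-1)\}$ for a single $j$. There are $48N$ ordered quadruples, each contributing $b/(16N)$ to the sum. Hence $\kappa=b/4$.

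\emph{The coefficient.} The part of $\tilde h_{mn}w^{-5}$ quadratic in $p$ is
\[
 h_{mn}\left(15(\beta^ip_i)^2+\tfrac52\alpha^2|p|_h^2\right)-10(\beta^ip_i)\beta_{(m}p_{n)}+(\beta^2-\alpha^2)p_mp_n.
\]
Applying $\pd^2/\pd p_m\pd p_n$ gives $30\beta^2+15\alpha^2-40\beta^2+12(\beta^2-\alpha^2)=3\alpha^2+2\beta^2$. Thus
\be
\label{Key}
 \Delta W\to\frac{b(\tau)}4\int\frac{\zeta^4\alpha^4\left(3\alpha^2+2\beta^2\right)}{\sqrt h}\,d^3x.
\ee
The integral is positive for every lapse and shift, so we can choose $b$ to make the right-hand side equal to $\Xi$.
\end{proof}

The second construction turns approximate statements into exact ones. Fix a tensor $X$. To $V$, $E_X$ and $W$ we assign the respective \emph{densities}
\be
 d_V=-\alpha K,\qquad d_E=2\alpha^2X_{\mu\nu}n^\mu n^\nu,\qquad d_W=2\alpha^2\KK.
\ee

\begin{lemma}
\label{L2}
Choose a subset of $\{V,E_X,W\}$ that contains $V$. Suppose that, in an admissible slicing $f_*$, the corresponding densities are linearly independent functions on an open set $U$ at each $\tau\in I$. Then any smooth changes of the chosen integrals that are small enough in $C^2(I)$ are produced exactly by adding to $f_*$ a function supported in $I\times U$. This function tends to zero in $C^k$ when the changes tend to zero in $C^{k+2}(I)$.
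\end{lemma}

\begin{proof}
Evaluate the densities in the slicing $f_*$. By compactness of $I$ there is a cutoff $\zeta(x)\ge0$, supported in $U$, for which the Gram matrix
\[
 \mathcal G_{AB}(\tau)=\int\zeta\,d_Ad_B\sqrt{\tilde h}\,d^3x
\]
is positive definite throughout $I$. Try $f=f_*+(1+\dot f_*)\zeta\sum_Ag_A(\tau)d_A$.

The volume is then a function of $(\tau,g)$, and the first variation of volume gives $\pd V/\pd g_A=\mathcal G_{AV}$ at $g=0$. The integrals $E_X$ and $W$ depend on $\dot g$ only through the factor $(1+\dot f)^2$. The chosen members of $(\dot V,E_X,W)$ are therefore smooth functions of $(\tau,g,\dot g)$, and their Jacobian with respect to $\dot g$ at $g=\dot g=0$ is $\mathcal G$.

By the implicit function theorem, changing them by $e(\tau)$ is equivalent to a smooth ordinary differential equation
\[
 \dot g=\Phi(\tau,g,e(\tau)),\qquad \Phi(\tau,0,0)=0.
\]
Since $\mathcal G_{VV}>0$, a small initial value $g(t_0)$ gives the required $V(t_0)$. For small data, Gronwall's inequality shows that the solution exists on all of $I$ and tends to zero with the data. Differentiating the equation gives the same for its derivatives.
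\end{proof}

The densities are not independent in an FLRW slicing, where they are all spatially constant. The third construction repairs this.

\begin{lemma}
\label{L3}
In any coordinate ball $U$ there are admissible functions $f_*$ for which $d_V$ and $d_W$ are independent on $U$ at each time. If $X_{\mu\nu}n^\mu n^\nu>0$, all three densities are independent. The norm $\nrm{f_*}{1,1/2}$, and the changes of $V$ and of any $E_X$ in any $C^k(I)$, can be made arbitrarily small.
\end{lemma}

\begin{proof}
Choose three points $x_r\in U$ and a cutoff $\zeta$ equal to one near the origin. Put
\[
 f_*=\frac12\sum_{r=1}^3\zeta\!\left(\frac{x-x_r}\ell\right)Y^{(r)}_{ij}(\tau)(x-x_r)^i(x-x_r)^j.
\]
As $\ell\to0$, the norm is $O(\ell^{1/2})$ and the changes of the integrals are $O(\ell^3)$.

At $x_r$ we have $f_*=\dot f_*=p_i=0$, so (\ref{TransK}) gives $\tilde K_{ij}=K_{ij}-\alpha Y^{(r)}_{ij}$. Choose the $Y^{(r)}$ so that $\tilde K_{ij}$ equals $0$, $\delta^1_i\delta^1_j$ and $h_{ij}$ at the three points. There $(\tilde K,\tilde\KK)$ equals $(0,0)$, $(h^{11},0)$ and $(3,6)$ respectively, and both independence statements follow.
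\end{proof}

\subsection{Gauge Choices}
\label{Gauges}

\subsubsection{Gauges with Prescribed Backreaction}

If $\ad$ and the matter terms are held fixed, equations (\ref{Fried}, \ref{Ray}) leave only the freedom
\be
 (\Rd,\Qd^T,\Pd^T)\to(\Rd-s,\;\Qd^T+s,\;\Pd^T-s)
\ee
for a function $s(\tau)$. All of it can be realised by changes of slicing that are as small and as localised as we please.

\begin{theorem}
\label{T1}
Let $U$ be an open set on which $K$ does not vanish identically at any time in $I$, and let $s(\tau)$ be any smooth function. There is a sequence of admissible functions, supported in $I\times U$ and tending to zero in $C^{1,1/2}$, each of which gives exactly
\be
 \tilde a_\mD=\ad,\qquad \tilde{\mathcal Q}^T_\mD=\Qd^T+s.
\ee
Along the sequence, $\tilde{\mathcal R}_\mD\to\Rd-s$, $\tilde{\mathcal P}^T_\mD\to\Pd^T-s$, and the matter terms tend to their original values, all in $C^\infty(I)$.
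\end{theorem}

\begin{proof}
By compactness of $I$, we can find disjoint open sets $U_0,U_1,U_2\subset U$ such that $U_0$ and $U_2$ are small balls and $K\not\equiv0$ on $U_1$ at every time. We proceed in four steps.
\begin{enumerate}
\item Apply Lemma~\ref{L3} in $U_0$. This changes $V$ slightly.
\item Restore $V$ exactly by Lemma~\ref{L2} in $U_1$, applied to $V$ alone.
\item Apply Lemma~\ref{L1} in $U_2$, choosing $\Xi$ so that the total $\Delta W$ tends to $sV$.
\item For large $\lambda$, remove the remaining errors in $V$ and $W$ by Lemma~\ref{L2} in $U_0$.
\end{enumerate}
The slicing in $U_0$ is fixed before $\lambda$ is chosen, so the tolerance in the last step does not depend on $\lambda$. Each step can be made arbitrarily small in $C^{1,1/2}$, with an arbitrarily small effect in $C^k(I)$ on the finitely many $E_X$ concerned. We obtain $\Delta V=0$ and $\Delta W=sV$, and (\ref{Dict}) gives the claims.
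\end{proof}

Without any assumption on $K$, Lemma~\ref{L1} alone gives the same conclusions as limits.

As an example, take a flat FLRW torus in cosmic time and a single layer of (\ref{Profile}), with physical wavenumber $k$ and tilt amplitude $v$. In the limit of small $v$ at fixed $kv^2$, equation (\ref{Key}) gives
\be
\label{Example}
 \Qd^T=\tfrac34\,b\,k^2v^4.
\ee
A backreaction of order $H^2$, of either sign, arises at $k\sim H/v^2$. The effect is quartic in the gauge generator, so a second-order calculation cannot detect it.

\subsubsection{Smoother Gauges}

We now show that the exponent in Theorem~\ref{T1} cannot be raised. For $1/2<\theta\le1$ define
\be
 \mathcal N[f]=\min\left(\nrm f{1,\theta}^4,\;\nrm f1^2\nrm f2^2\right).
\ee

\begin{theorem}
\label{T2}
(i) Let $\chi(\tau)$ be smooth and supported in the interior of $I$, and let $Z$ be any of $\Rd$, $\Qd^T$ and $\Pd^T$. There are constants $c,C>0$, independent of $f$, such that $\nrm f1\le c$ implies
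\be
\label{Bound}
 \left|\int\chi\left(\tilde V\tilde Z-VZ\right)d\tau\right|\le C\left(\nrm f1+\mathcal N[f]\right).
\ee
(ii) If $\theta>2/3$, the changes of $\Rd$ and $\Qd^T$ tend to zero uniformly on $I$ as $\nrm f{1,\theta}\to0$. For each $\theta<2/3$ this fails in every spacetime, at any chosen instant.
\end{theorem}

\begin{proof}
Extend $f$ by zero outside $\mD$. We localise each integrand to a chart with a fixed partition of unity. Let $\omega(\varepsilon)$ be the modulus of continuity of the spacetime gradient $\pd f$. It is bounded by constant multiples of $\nrm f{1,\theta}\varepsilon^\theta$ and of $\min(\nrm f1,\varepsilon\nrm f2)$. Hence
\be
\label{Mod}
 \int_0^1\frac{\omega^4}{\varepsilon^3}\,d\varepsilon\le C\mathcal N,\qquad \int_0^1\frac{\omega^2}{\varepsilon^2}\,d\varepsilon\le C\mathcal N^{1/2}.
\ee

\emph{The smeared value of $W$.} By (\ref{Lag}), $\int\chi W d\tau$ is a sum of actions with Lagrangian $L(\tau,x,f,\pd f)\,M$. Here $L$ has compact support in $(\tau,x)$, and $M$ is a minor of the Hessian $f_{\mu\nu}$ of order at most two. The symmetrised derivative $M^{\mu\nu}=\pd M/\pd f_{\mu\nu}$ is divergence-free. The Euler-Lagrange expression is therefore
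\be
 \mathcal E[f]=L_fM-\pd_\mu\left(L_{f_\mu}M\right)+M^{\mu\nu}\pd_\mu\pd_\nu L,
\ee
where $\pd_\mu$ is a total derivative. Third derivatives of $f$ enter the second term as $-L_{f_\mu}\pd_\mu M$. They enter the third as $L_{f_\sigma}M^{\mu\nu}f_{\mu\nu\sigma}=L_{f_\sigma}\pd_\sigma M$, and so they cancel. What remains is at most cubic in the Hessian:
\[
 |\mathcal E[f]|\le C\left(1+|\pd^2f|^3\right).
\]

Let $f_\varepsilon$ be the spacetime mollification of $f$ with an even kernel $J$. We take $\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is fixed by the supports. For small $c$, all the $f_\varepsilon$ are uniformly admissible. Because $J$ is even,
\[
 \pd_\varepsilon f_\varepsilon(z)=-\int J(z')\,z'^\mu\left[f_\mu(z-\varepsilon z')-f_\mu(z)\right]d^4z'.
\]
Thus $|\pd_\varepsilon f_\varepsilon|\le C\omega$, while $|\pd^2f_\varepsilon|\le C\omega/\varepsilon$.

The $\varepsilon$-derivative of the action is $\int\mathcal E[f_\varepsilon]\,\pd_\varepsilon f_\varepsilon$, which is bounded by $C(\omega+\omega^4/\varepsilon^3)$. At $\varepsilon_0$ the action differs from its value for $f=0$ by at most $C\nrm f1$. Integrating over $\varepsilon$ and using (\ref{Mod}), we find
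\be
\label{WBound}
 \left|\int\chi\,\Delta W\,d\tau\right|\le C\left(\nrm f1+\mathcal N\right).
\ee

\emph{The expansion rate.} Let $\mathcal V(t,x,p)$ be the localised integrand $w\sqrt h$. Its contribution to $\Delta\dot V$ is
\[
 \int\left[\mathcal V_{p_i}(\tau+f,x,\nabla f)-\mathcal V_{p_i}(\tau,x,0)\right]\pd_i\dot f\,d^3x+O(\nrm f1),
\]
where the subtracted term has been integrated by parts. By Plancherel's theorem, the integral is bounded by the product of the $H^{1/2}$ norms of the bracket and of a localisation of $\dot f$. Both functions have modulus of continuity at most $C(\omega+\varepsilon\nrm f1)$. The difference-quotient form of the $H^{1/2}$ norm bounds each squared norm by $C(\nrm f1^2+\int_0^1\omega^2\varepsilon^{-2}d\varepsilon)$. Uniformly on $I$, therefore,
\be
\label{VBound}
 |\Delta\dot V|\le C\left(\nrm f1+\mathcal N^{1/2}\right).
\ee

\emph{Proof of (i).} We have
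\[
 \Delta(\dot V^2/V)=2(\dot V/V)\Delta\dot V+O\left(|\Delta V|+|\Delta\dot V|^2\right).
\]
After smearing, the terms linear in $\Delta\dot V$ and $\Delta\ddot V$ can be integrated by parts in time, and they are then $O(\nrm f1)$. Equations (\ref{Dict}, \ref{WBound}, \ref{VBound}) now give (\ref{Bound}).

\emph{Proof of (ii).} Fix $\tau$ and mollify in space only. In the variation of $LM$, integrate the term $LM^{ij}\pd_i\pd_j\delta f$ by parts once. This bounds the variation of $W$ by
\[
 C\sup\left(|\delta f|+|\pd\,\delta f|\right)\left(1+\sup|\nabla\pd f_\varepsilon|^2\right).
\]
With $\delta f=\pd_\varepsilon f_\varepsilon$ and $\nrm f{1,\theta}\le1$, this is at most $C\nrm f{1,\theta}\,\varepsilon^{3\theta-3}$, which is integrable when $\theta>2/3$. Together with (\ref{Dict}, \ref{VBound}) this proves the first statement.

For the second, take a non-zero cutoff $\zeta\ge0$ and
\[
 f=\lambda^{-5/3}\zeta(x)\left[\cos\lambda x^1+\cos\lambda x^2+\sin\lambda(\tau-\tau_*)\,\cos\lambda(x^1+x^2)\right].
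\]
This tends to zero in $C^{1,\theta}$ for every $\theta<2/3$, so $\Delta\dot V\to0$ by (\ref{VBound}). At $\tau=\tau_*$ we have $\dot f=\lambda^{-2/3}\zeta\cos(y^1+y^2)$ with $y=\lambda x$. The only leading entry of $\cof\nabla^2f$ is the $33$ component, $\lambda^{2/3}\zeta^2\cos y^1\cos y^2$.

Expand (\ref{Lag}) in $\lambda^{-1/3}$. As in Lemma~\ref{L1}, the divergences and the odd terms have zero mean, and only $2\dot fA_{33}(\cof\nabla^2f)^{33}$ survives. The mean of the product of the three cosines is $1/4$, so
\[
 \Delta W(\tau_*)\to\int\zeta^3\alpha^4h_{33}\,h^{-1/2}d^3x>0.
\]
By (\ref{Dict}), neither $\Rd$ nor $\Qd^T$ converges to its original value.
\end{proof}

\begin{corollary}
Let $U$ be as in Theorem~\ref{T1}, let $s\not\equiv0$, and let $0<\theta\le1$. The shift $\Qd^T\to\Qd^T+s$ can be produced by admissible functions arbitrarily small in $C^{1,\theta}$ if and only if $\theta\le1/2$.
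\end{corollary}

\begin{proof}
Theorem~\ref{T1} covers $\theta\le1/2$. For larger $\theta$, the bound (\ref{Bound}) would force $\int\chi Vs\,d\tau=0$ for every $\chi$.
\end{proof}

The second form of $\mathcal N$ is also optimal. For a single layer of corrugation it is of order $k^2v^4$, which is the size of (\ref{Example}).

\subsubsection{Backreaction-Free Gauges}

To remove all three corrections we must also change $\Rd+\Qd^T$, and hence the volume history. We do this with a finite tilt, which reduces the volume by Lorentz contraction.

Assume that the original gauge has zero shift. This is no restriction for a closed slice, and it covers the Newtonian and synchronous gauges. Let $X$ be a tensor that is positive on all timelike vectors in the tube, and define
\be
 \mu(t)=\av{\alpha^2X_{\sigma\nu}n^\sigma n^\nu},\qquad \Pi(t)=\av{\alpha^2\max_eX_{\sigma\nu}e^\sigma e^\nu},
\ee
where $e$ runs over unit vectors tangent to the slice. Positivity on the vectors $n\pm\sqrt{1-u}\,e$ gives $\mu+(1-u)\Pi>0$ for $0<u\le1$. We say that $X$ satisfies the \emph{tilt condition} if the equation
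\be
\label{ODE}
 \dot u=\Psi(t,u)\equiv-6\Hd u+2\sqrt{3\left[\mu+(1-u)\Pi\right]}
\ee
has a solution on $I$ with values in $(0,1)$.

\begin{theorem}
\label{T3}
(a) Suppose that the Einstein tensor is positive on timelike vectors and satisfies the tilt condition. Then the tube has a smooth gauge, with slices arbitrarily close in position to the original ones, in which
\be
 \Rd=\Qd=\beta^Q_\mD=\Pd=\beta^P_\mD=0\qquad\text{at all times}.
\ee
(b) Suppose that $8\pi G\rho+\Lambda>0$ and that $X=-(8\pi G\rho+\Lambda)g$ satisfies the tilt condition. Then there is such a gauge in which $\Qd$ and both of the total corrections (\ref{Total}) vanish at all times.
\end{theorem}

\begin{proof}
In both cases we first arrange that
\be
\label{Goal}
 \dot V=\sqrt{3VE_X},\qquad W=2E_X.
\ee

\emph{Tilting the slices.} Fix a small $\eta>0$. Choose finitely many disjoint coordinate cubes that fill $\mD$ up to volume $\eta$. In each, choose a cutoff $0\le\zeta\le1$, with $\zeta=1$ outside a set of total volume $\eta$. Choose two balls $U_0$ and $U_2$ in the remainder of $\mD$. Apply Lemma~\ref{L3} in $U_0$, changing $V$ and $E_X$ by at most $\eta$ in $C^1(I)$.

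Let $\psi$ be a smooth periodic function with $|\psi'|\le1$, whose derivative equals each of $\pm1$ on a fraction $(1-\eta)/2$ of the period. For a smooth function $u(\tau)\in(0,1)$, set in each cube
\be
 f=\frac{\zeta\sqrt{1-u}}{\lambda\,\alpha\sqrt{h^{11}}}\,\psi(\lambda x^1).
\ee
Then $f$ and $\dot f$ are $O(1/\lambda)$. Up to the same order,
\[
 w^2=1-(1-u)\zeta^2\psi'^2,\qquad \tilde n=\frac{n+\sqrt{1-u}\,\zeta\psi'e}w,
\]
where $e$ is the unit vector along the spatial gradient of $x^1$. In particular, $f$ is admissible for large $\lambda$.

By (\ref{Osc}), the new volume and $E_X$ converge in $C^\infty(I)$ to $V_*(\tau,u(\tau))$ and $E_*(\tau,u(\tau))$. The functions $V_*$ and $E_*$ are smooth and positive. Using (\ref{Trans}) and averaging over the two signs of $\psi'$, we find
\be
\label{Star}
 V_*=V\sqrt u+O(\eta),\qquad E_*=Vu^{-3/2}\left[\mu+(1-u)\Pi_\eta\right]+O(\eta).
\ee
Here $\Pi_\eta$ is the integral of $\alpha^2X(e,e)/V$ over the cubes. It is uniformly bounded, and $\Pi_\eta\le\Pi+O(\eta)$. The errors are uniform for $u$ bounded away from zero, and the first estimate also holds for first derivatives in $(\tau,u)$.

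\emph{Choosing the tilt.} We impose $\pd_\tau V_*+\dot u\,\pd_uV_*=\sqrt{3V_*E_*}$. By (\ref{Star}) this is a smooth equation $\dot u=\Psi_\eta(\tau,u)$, with
\[
 -6\Hd u-O(\eta)\le\Psi_\eta\le\Psi+O(\eta).
\]
Start it at the initial value of the solution $u_0$ of (\ref{ODE}). By comparison,
\[
 u_0(t_0)\exp\left(-6\int_{t_0}^\tau\Hd\,dt\right)-O(\eta)\le u(\tau)\le u_0(\tau)+O(\eta).
\]
For small $\eta$ the solution therefore exists on $I$ and stays in $(0,1)$. We now fix $\eta$ and $u$.

\emph{Removing the errors.} Take $\lambda$ so large that the volume and $E_X$ are close to $V_*$ and $E_*$. Whatever value $W$ now has, Lemma~\ref{L1} in $U_2$ brings it close to $2E_*$ while keeping the other two close to their targets. Lemma~\ref{L2} in $U_0$, whose tolerance was fixed before $\lambda$ was chosen, then makes all three exact. This proves (\ref{Goal}).

It follows from (\ref{Dict}) that $\Hd>0$ and $\Qd^T=0$. It also follows that $\Rd=0$ in case (a) and $\Rd=6\Fd$ in case (b).

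\emph{Relabelling and threading.} Relabel the slices by a time $\tau'$ with $d\tau/d\tau'=\Omega>0$. This multiplies the lapse by $\Omega$, and so multiplies $\Rd$, $\Qd^T$ and $\Fd$ by $\Omega^2$. By (\ref{Dict}),
\[
 \Pd^T\to\Omega^2\left(\Pd^T+3\Hd\dot\Omega/\Omega\right).
\]
Choose $\dot\Omega/\Omega=-\Pd^T/(3\Hd)$ in case (a), and $\dot\Omega/\Omega=-(\Pd^T-3\Fd)/(3\Hd)$ in case (b).

The slices have not changed near the boundary of the tube, so their normals are still tangent to it. We may therefore thread the tube along the new normals. The shift then vanishes, and with it $\beta^Q_\mD$ and $\beta^P_\mD$.
\end{proof}

\begin{corollary}
\label{C2}
Suppose that the Einstein tensor is positive on timelike vectors, as it is for dust with $\Lambda\ge0$. A zero-shift gauge can be replaced by one with $\Rd=\Qd=\Pd=0$ and zero shift in each of the following cases.
\begin{enumerate}
\item[(i)] $\Hd>0$ and $\Rd+\Qd^T\le0$ on $I$, however large the corrections are.
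\item[(ii)] The metric is sufficiently close in $C^2$ to an expanding flat FLRW metric with a positive Einstein tensor. The tilt of the new slices can then be kept below any given value, provided that the perturbation is small enough.
\item[(iii)] The interval $I$ is sufficiently short.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), equation (\ref{Fried}) gives $\Hd\ge\sqrt{\mu/3}$, so that $\Psi(t,1)\le0$. A solution of (\ref{ODE}) that starts below $1$ then stays below $1$. It stays positive because $\dot u\ge-6\Hd u$.

In flat FLRW, $\Hd=\sqrt{\mu/3}$, so $u=1$ solves (\ref{ODE}) with any bounded function in place of $\Pi$. Solutions that start at $1-\delta$ remain in $[1-C\delta,1-\delta/C]$. This persists, with a larger $C$, when $\Hd$ and $\mu$ are changed by much less than $\delta$. It applies to $\Psi_\eta$ as well as to $\Psi$, and the tilt velocity in the construction is at most $\sqrt{1-u}$, up to an arbitrarily small error. This proves (ii).

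Case (iii) is local existence for (\ref{ODE}).
\end{proof}

Some condition is needed on long intervals. Suppose that the normal component of the Einstein tensor is at least $\mu_0>0$ for every unit timelike vector. In any gauge with $\Rd+\Qd^T=0$, the Cauchy-Schwarz inequality gives
\[
 |\dot V|=\sqrt{3VE_{\rm Ein}}\ge\sqrt{3\mu_0}\int_\mD\alpha\sqrt h\,d^3x.
\]
The total change of volume is then at least $\sqrt{3\mu_0}$ times the four-volume swept out. In the Einstein static universe of radius $a$, we have $\mu_0=3/a^2$, and no closed slice has a volume above $2\pi^2a^3$. No such gauge can therefore cover a cosmic time interval longer than $a/3$.

Nor can $\Fd$ in general be added to the list in Theorem~\ref{T3}(a). For a perfect fluid with $\rho+p>0$, it vanishes only if the slices are orthogonal to the flow, and this is impossible in the presence of vorticity. Part (b) cancels it against the other terms instead.

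\section{Discussion}

We have found the gauge freedom of the averaged equations of \cite{BBM} near any given slicing. At a fixed averaged scale factor, the division of the corrections into curvature, kinematical and dynamical parts is arbitrary, even among slicings that agree as closely as we like in position, tilt and lapse. The small-tilt bounds of \cite{MH} therefore have no analogue for these individual terms. A bound is recovered once the wrinkling of the slices is controlled. The critical H\"older exponent of the tilt is $1/2$ for time-smeared values, and $2/3$ for the instantaneous curvature and kinematical terms.

We have also shown that the corrections can be removed exactly, in a class of spacetimes that includes small perturbations of flat FLRW and arbitrarily large excess expansion. The observation in \cite{BBM} that the integrands cannot all be gauged away does not extend to their averages. Our gauges are not power series in the perturbation amplitude, and they depend on the domain. The matter averages that remain are those of the new slices, so they need not agree with those of a previously chosen background.

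Two questions are left open. The tilt condition is sufficient, and we do not claim that it is necessary. We have also not settled the endpoint $\theta=2/3$ in Theorem~\ref{T2}(ii).

None of this implies that inhomogeneities have no observable effect. The kinematical and curvature terms of the fluid-based scheme of \cite{BMR18,BMR20}, for instance, involve only first derivatives of $f$, and they are insensitive to the corrugations of Lemma~\ref{L1}. For terms built from the geometry of the slices, however, neither a large value nor a vanishing one has physical meaning until the slicing is specified well enough to make the right-hand side of (\ref{Bound}) small.

\end{document}
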